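\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\crs}{\operatorname{cr}}
\newcommand{\tw}{\operatorname{tw}}

\begin{document}

\title{No collapse at weak attraction: a logarithmic contact bound for self-avoiding walks in two and three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Consider an $n$-step self-avoiding walk on $\Z^2$ or $\Z^3$ that receives a reward $e^{\beta}$ for each nearest-neighbour contact. We prove that for small $\beta\ge 0$ the walk is not collapsed, in three senses. Its partition function is submultiplicative up to a constant, and so has no negative surface term. Every positive pulling force makes it ballistic. Finally, with high probability every loop closed by a contact touches the rest of the walk only $O(\log n)$ times, and the subgraph induced by the range has treewidth $O(\log n)$. A compact globule would have treewidth of order $n^{(d-1)/d}$. The logarithmic bound appears to be new even for the uniform self-avoiding walk.
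\end{abstract}

\section{Introduction and overview}

Let $\omega=(\omega_0,\ldots,\omega_n)$ be a self-avoiding walk on $\Z^d$. A \emph{contact} is a pair of times $i<j-1$ such that $\omega_i$ and $\omega_j$ are neighbours. Weighting each contact by $e^{\beta}$ gives the interacting self-avoiding walk, the standard lattice model of a polymer in a poor solvent. It is predicted to collapse into a compact globule when $\beta$ exceeds a \emph{strictly positive} threshold; see den Hollander (2009, Chapter 6) and Tesi, Janse van Rensburg, Orlandini and Whittington (1996). Three features are expected of the collapsed phase.
\begin{itemize}
\item[(i)] The partition function has a surface term, $Z_n\approx\mu^n\exp(-\sigma n^{(d-1)/d})$ with $\sigma>0$ (Owczarek, Prellberg and Brak (1993)).
\item[(ii)] The chain unfolds only when the pulling force exceeds a positive threshold (Halperin and Zhulina (1991)).
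\item[(iii)] The occupied set is solid, so that breaking it into comparable parts requires the removal of order $n^{(d-1)/d}$ sites.
\end{itemize}
The problem addressed here is to show, in the physical dimensions $d=2,3$, that collapse does not occur at arbitrarily weak attraction.

Most rigorous work on weak attraction concerns higher dimensions. Ueltschi (2002) proved submultiplicativity, and mean-field behaviour for $d\ge5$, for walks with suitable steps of unbounded range. Bauerschmidt, Slade and Wallace (2017) treated a weakly self-avoiding walk in $d=4$ by a renormalization group method. The closest work to ours is that of Hammond and Helmuth (2019), whose walk is rewarded for adjacent parallel edges. They proved that its connective constant exists for weak attraction in every $d\ge2$, and obtained mean-field behaviour for spread-out steps in $d\ge5$. They noted that submultiplicativity is not known for their model. In the plane, a collapse transition has been established for partially directed and for prudent walks (see Carmona, Nguyen and P\'etr\'elis (2016) and P\'etr\'elis and Torri (2018)).

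We show that there is $\beta_0>0$ such that, for $d\in\{2,3\}$ and $0\le\beta\le\beta_0$, all three features are absent. At $\beta=0$, the absence of (i) is classical, and the absence of (ii) is due to Ioffe and Velenik (2010) and Beaton (2015). Our main result concerns (iii), and we know of no comparable bound even at $\beta=0$. It says that, with high probability, every loop of the walk has $O(\log n)$ contacts with the remainder. As a result, the range can be halved by removing $O(\log n)$ sites.

The method has two ingredients. The first is a decoupling inequality. If two chains have $K$ mutual contacts, then letting them pass through each other gains a factor $e^{\eta K}$ in entropy, which outweighs a weak attraction. The idea of paying for attraction in this way is due to Ueltschi (2002). Its implementation by plaquette flips, decoded from the intersections they create, is due to Hammond and Helmuth (2019). We extend it to vertex contacts and keep part of the gain. The second ingredient is the choice of the two chains. We detach a \emph{loop} from the walk. A loop can be put back at an extreme point of the remainder, so only a polynomial factor is lost, and this forces $K=O(\log n)$.

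We do not prove the strongest form of the prediction, namely that the size exponent at small $\beta$ equals that at $\beta=0$ and exceeds $1/d$. As far as we know, the latter inequality is open on $\Z^2$ and $\Z^3$ even at $\beta=0$. Our value of $\beta_0$ is very small, and we make no claim about strong attraction.

Section~2 contains the auxiliary lemmas, including the decoupling inequality. Features (i) and (ii) are excluded in Section~3. The contact bound is proved in Section~4, and Section~5 draws geometric consequences from it.

\section{Preliminary results}

Throughout, $d\in\{2,3\}$ and $0\le\beta\le1$. The letters $C,C_0,C_1,\ldots$ denote finite constants that depend only on $d$, and $C$ may change from line to line. We write $x_j(v)$ for the $j$th coordinate of a vertex $v$, and $e_1,\ldots,e_d$ for the unit vectors. Distances are graph distances in $\Z^d$.

A \emph{chain} is either a self-avoiding walk, possibly of length zero, or a self-avoiding polygon. We regard it as a subgraph of $\Z^d$, with a distinguished initial vertex if it is a walk. A chain $A$ has vertex set $V(A)$ and $|A|$ edges. Its weight is
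\[
w(A)=\exp\bigl(\beta\,\#\{\text{edges of $\Z^d$ with both ends in $V(A)$}\}\bigr).
\]
Let $Z_n$ be the total weight of the $n$-step self-avoiding walks from the origin, and put $P_n(\omega)=w(\omega)/Z_n$, with expectation $E_n$. The weight $w$ also counts the $n$ steps of the walk. This multiplies $Z_n$ by $e^{\beta n}$ and does not affect $P_n$, which is therefore the usual interacting self-avoiding walk. Let $p_m$ be the total weight of the $m$-edge polygons, counted up to translation.

\subsection{Partition functions of walks and polygons}

A step can be appended to a walk in at most $2d$ ways, and it multiplies the weight by at most $e^{2d}$. Hence, with $\tau:=(4de^{2d})^{-1}$,
\begin{equation}\label{growth}
Z_{n+k}\le(2\tau)^{-k}Z_n,\qquad n,k\ge0 .
\end{equation}

The first lemma is a variant of the concatenation argument of Hammersley (1961).

\begin{lemma}\label{attach}
For all $\ell\ge1$ and $m\ge4$, we have $Z_\ell\,p_m\le2Z_{\ell+m}$.
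\end{lemma}

\begin{proof}
Let $A$ be an $\ell$-step walk and $B$ an $m$-edge polygon. Let $h$ be the maximum of $x_1$ on $A$. A vertex of degree two at which $x_1$ is extremal has an edge perpendicular to $e_1$. In particular, $B$ has an edge in the hyperplane where $x_1$ attains its minimum on $B$. All choices below are made by a fixed rule.

Suppose first that $A$ has an edge $\{x,y\}$ in the hyperplane $x_1=h$. Translate $B$, after interchanging the second and third coordinates if necessary, so that it lies in $\{x_1\ge h+1\}$ and contains the edge $\{x+e_1,y+e_1\}$. Replace these two edges by $\{x,x+e_1\}$ and $\{y,y+e_1\}$.

If $A$ has no such edge, then some endpoint $x$ of $A$ lies in the hyperplane $x_1=h$. Translate $B$ so that it lies in $\{x_1\ge h+1\}$ and contains $x+e_1$. Add the edge $\{x,x+e_1\}$ and delete one edge of $B$ at $x+e_1$.

In both cases we obtain a self-avoiding walk with $\ell+m$ steps and weight at least $w(A)w(B)$. We orient it consistently with $A$ and translate it to start at the origin. The separating hyperplane can be recognized, because exactly $\ell+1$ vertices lie to its left. The two cases are distinguished by the number of edges that cross it. So the new walk determines $A$, and it determines $B$ up to translation and the interchange of coordinates. The map is thus at most two-to-one.
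\end{proof}

\subsection{Local moves and a decoupling inequality}

A pair of chains $(A,B)$ is \emph{admissible} if they have at most two vertices in common. Let $K(A,B)$ be the number of edges of $\Z^d$ that join $V(A)\setminus V(B)$ to $V(B)\setminus V(A)$. We call these edges \emph{links}. The common vertices and the endpoints of the two chains are called \emph{special}; there are at most six of them.

Let $\{x,y\}$ be a link with $x\in V(A)$, and let $\{x,x+u\}$ be an edge of $A$ perpendicular to it. We define two \emph{moves} of $A$ on the plaquette $\{x,\,x+u,\,y+u,\,y\}$.
\begin{itemize}
\item[(M1)] If $y+u\notin V(A)$, replace the edge $\{x,x+u\}$ by the path $x,\,y,\,y+u,\,x+u$.
\item[(M2)] If $\{x+u,y+u\}$ is an edge of $A$, replace the path $x,\,x+u,\,y+u$ by the path $x,\,y,\,y+u$.
\end{itemize}
Each move turns $A$ into a chain of the same kind, with the same endpoints, that passes through the vertex $y$ of $B$. It adds $0$ or $2$ edges and deletes at most one vertex. The new vertices lie in the smallest rectangular box containing $A\cup B$. Moves of $B$ are defined symmetrically.

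Both moves may be unavailable at a given link. The next lemma shows that they cannot be unavailable throughout a neighbourhood. It is the only place where $d\le3$ is essential.

\begin{lemma}\label{move}
Let $(A,B)$ be admissible, and let $y\in V(B)$ be an end of a link. If no special vertex is within distance $4$ of $y$, then $A$ or $B$ has a move on a plaquette all of whose vertices are within distance $4$ of $y$.
\end{lemma}

\begin{proof}
Suppose there is no such move. Within distance $4$ of $y$, the chains are disjoint and each of their vertices has degree two. For a vertex $v$ of one chain, let $N(v)$ be the set of unit vectors $a$ such that $v+a$ belongs to the other chain. For $a\in N(v)$, write $a\to b$ if $b$ is perpendicular to $a$ and the other chain contains the edge $\{v+a,v+a+b\}$.

\emph{Step 1. If $v$ is within distance $2$ of $y$ and $N(v)\ne\emptyset$, then $|N(v)|\ge3$.}
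Let $a\to b$, and consider the plaquette $\{v+a,\,v+a+b,\,v+b,\,v\}$. Since (M1) is unavailable, $b\in N(v)$. Since (M2) is unavailable, $\{v+a+b,v+b\}$ is not an edge of the other chain, and so $b\not\to a$. Moreover, of the two edges at $v+a$, none leads to $v$ and at most one has direction $a$. Thus $\to$ defines a directed graph on $N(v)$ that has no loops, no cycles of length two, and all out-degrees at least one. Such a graph has at least three vertices.

Two neighbours of $y$ belong to $B$. For $d=2$ this gives $|N(y)|\le2$, a contradiction. From now on $d=3$.

\emph{Step 2. If $v$ is within distance $1$ of $y$ and $a\in N(v)$, then the other chain contains the edge $\{v+a,v+2a\}$.}
Let $b\in N(v)$, and count the six neighbours of $v+b$. By Step 1, at least three of them belong to the chain of $v$. Two more are joined to $v+b$ by edges of its own chain. For each $a$ with $a\to b$, the neighbour $v+a+b$ belongs to the chain of $v+b$ but is not joined to $v+b$ in it. Hence $b$ has in-degree at most one. Since all out-degrees are at least one, they all equal one. So exactly one edge at $v+a$ is perpendicular to $a$, and the other has direction $a$.

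Finally, let $a\in N(y)$. Then $-a\in N(y+a)$, and Step 2 with $v=y+a$ shows that $B$ contains the edge $\{y,y-a\}$. By Step 1 there are at least three such $a$. This is impossible, because $y$ has degree two in $B$.
\end{proof}

We call a pair of chains $(A',B')$ a \emph{relaxation} of $(A,B)$ if the following hold:
\begin{itemize}
\item $A'$ and $B'$ are of the same kinds as $A$ and $B$, and have the same initial and final vertices when they are walks;
\item $|A'|\ge|A|$ and $|B'|\ge|B|$;
\item both $A'$ and $B'$ contain the vertices and edges common to $A$ and $B$;
\item both lie in the smallest rectangular box containing $A\cup B$.
\end{itemize}
The chains $A'$ and $B'$ may intersect each other freely. For a family $\mathcal C$ of admissible pairs, let $\mathcal C^*$ be the set of all relaxations of its members. Put
\[
W_z(A,B)=z^{|A|+|B|}\,w(A)\,w(B).
\]

\begin{lemma}\label{decouple}
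There are $\eta\in(0,1)$ and $C_0$, depending only on $d$, such that for every $z\ge\tau$ and every family $\mathcal C$ of admissible pairs,
\[
\sum_{(A,B)\in\mathcal C}e^{\eta K(A,B)}\,W_z(A,B)\le C_0\sum_{(A',B')\in\mathcal C^*}W_z(A',B').
\]
\end{lemma}

\begin{proof}
Fix $(A,B)\in\mathcal C$ and write $K=K(A,B)$. Only a bounded number of links have their end in $B$ within distance $4$ of a special vertex. From the ends in $B$ of the other links we greedily select vertices at mutual distance greater than $8$. For a suitable $C_1\ge1$, this produces $M\ge K/C_1-1$ vertices. By Lemma~\ref{move}, they give $M$ moves on pairwise disjoint plaquettes, none of which contains a special vertex.

For a subset $S$ of these moves, let $(A_S,B_S)$ be the result of performing all the moves in $S$. This is well defined because the plaquettes are disjoint, and it is a relaxation of $(A,B)$. Each move adds at most two edges. It also deletes at most one vertex, and so reduces the weight by a factor of at most $e^{2d}$. Therefore, with $\theta=\tau^2e^{-2d}$,
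\[
W_z(A_S,B_S)\ge\theta^{|S|}W_z(A,B).
\]
For any $s\in(0,1)$, summation over $S$ gives
\begin{equation}\label{gain}
\sum_S s^{|S|}\,W_z(A_S,B_S)\ge(1+s\theta)^{K/C_1-1}\,W_z(A,B).
\end{equation}

Now fix $(A',B')\in\mathcal C^*$ and put $I=V(A')\cap V(B')$. Consider any triple $(A,B,S)$ with $(A_S,B_S)=(A',B')$. Each plaquette of $S$ contains one or two vertices of $I$. The only other vertices of $I$ are the common vertices of $A$ and $B$. Hence $|S|\ge(|I|-2)/2$.

The triple can be recovered by specifying, for each $v\in I$, either nothing or a move to be undone on a plaquette containing $v$. There are at most $D$ options for each $v$, where $D\ge2$ depends only on $d$. So there are at most $D^{|I|}$ such triples. With $s=D^{-2}$, the sum of $s^{|S|}$ over them is at most
\[
D^{|I|}\,D^{-(|I|-2)}=D^2 .
\]
Summing (\ref{gain}) over $\mathcal C$ proves the lemma, with $\eta=C_1^{-1}\log(1+s\theta)$ and $C_0=2D^2$.
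\end{proof}

For the rest of the paper we set
\[
\beta_0:=\eta/2 .
\]

\section{Absence of a surface term and of an unfolding force}

If a walk $\omega$ is cut at one of its vertices into two walks $A$ and $B$, then $(A,B)$ is admissible and
\begin{equation}\label{cut}
w(\omega)=w(A)\,w(B)\,e^{\beta K(A,B)}.
\end{equation}
The last factor obstructs the usual submultiplicativity argument. Lemma~\ref{decouple} absorbs it.

\begin{theorem}\label{submult}
Let $0\le\beta\le\beta_0$. Then $Z_{n+m}\le CZ_nZ_m$ for all $n,m\ge0$. Consequently, $\mu=\lim_{n\to\infty}Z_n^{1/n}$ exists and
\[
Z_n\ge\mu^n/C,\qquad n\ge0 .
\]
\end{theorem}

\begin{proof}
Let $\mathcal C$ consist of the pairs obtained by cutting an $(n+m)$-step walk from the origin at time $n$. A member of $\mathcal C^*$ is a walk of at least $n$ steps from the origin, together with a walk of at least $m$ steps from its final vertex. By (\ref{cut}), Lemma~\ref{decouple} with $z=\tau$, and (\ref{growth}),
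\[
\tau^{n+m}Z_{n+m}\le C_0\sum_{i,j\ge0}\tau^{n+m+i+j}Z_{n+i}Z_{m+j}\le4C_0\,\tau^{n+m}Z_nZ_m .
\]
The remaining assertions follow from Fekete's lemma applied to $\log(4C_0Z_n)$.
\end{proof}

Theorem~\ref{submult} excludes feature (i). Put $z_c=1/\mu$, so that $2\tau\le z_c\le1$. The theorem also shows that the susceptibility diverges at $z_c$:
\begin{equation}\label{chi}
\chi(z):=\sum_{n\ge0}Z_nz^n\ge\frac{1}{C(1-z/z_c)},\qquad 0\le z<z_c .
\end{equation}

We turn to feature (ii). For a force $f>0$, let
\[
Z_n(f)=\sum_\omega w(\omega)\,e^{fx_1(\omega_n)},
\]
and let $P_{n,f}$ be the corresponding probability measure on $n$-step walks from the origin. A \emph{bridge of span $T$} is a walk from the origin that stays in $\{0\le x_1\le T\}$ and ends in $\{x_1=T\}$. Let $b_T\in[0,\infty]$ be the sum of $z_c^{|\omega|}w(\omega)$ over these bridges.

\begin{theorem}\label{force}
Let $0\le\beta\le\beta_0$. Then
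\begin{itemize}
\item[(a)] $\sum_{T\ge0}b_T=\infty$;
\item[(b)] for every $f>0$ we have $\liminf_{n}n^{-1}\log Z_n(f)>\log\mu$, and there is $v>0$ such that $P_{n,f}(x_1(\omega_n)\le vn)$ decays exponentially in $n$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) We adapt the decomposition of Hammersley and Welsh (1962), as used by Kesten (1963). Suppose that the sum is finite, and choose $T_0$ with
\[
C_0\sum_{T>T_0}b_T\le\tfrac12 .
\]
Fix $z\in[\tau,z_c)$, and give each walk the mass $z^{|\omega|}w(\omega)$. All masses below are at most $\chi(z)<\infty$.

For $0\le j\le d$, let $\mathcal W_j$ be the set of walks from the origin on which $\max x_i-\min x_i\le T_0$ for every $i>j$. Let $\chi_j$ be the mass of $\mathcal W_j$. Then $\chi_d=\chi(z)$, while $\chi_0$ is a polynomial in $z$. Fix $j\ge1$. For $T\le\infty$, let $H(T)$ be the mass of the walks in $\mathcal W_j$ that stay in $\{0\le x_j\le T\}$.

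Cut a walk of $\mathcal W_j$ at the first time at which $x_j$ is minimal. Translate the cut point to the origin and reverse the first part. A relaxation of the resulting pair stays in its bounding box, so both of its walks are counted by $H(\infty)$. By (\ref{cut}) and Lemma~\ref{decouple},
\begin{equation}\label{hw1}
\chi_j\le C_0H(\infty)^2 .
\end{equation}

Next, take a walk counted by $H(T)-H(T-1)$ and cut it at its first visit to $\{x_j=T\}$. In any relaxation, the first walk is a bridge of span $T$ in direction $j$. The second walk, after a reflection and a translation, is counted by $H(T)$. Hence
\[
H(T)-H(T-1)\le C_0\,b_T\,H(\infty).
\]
Summing over $T>T_0$ gives $H(\infty)\le2H(T_0)\le2\chi_{j-1}$. Together with (\ref{hw1}), this yields $\chi_j\le4C_0\chi_{j-1}^2$ for $j=1,\ldots,d$. So $\chi(z)$ stays bounded as $z\uparrow z_c$, which contradicts (\ref{chi}).

(b) By (a), there is $T$ with $z_ce^{f(T+1)}b_T>1$. We can therefore choose $z<z_c$ and $L<\infty$ such that
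\[
q:=\sum_\omega z^{|\omega|+1}\,w(\omega)\,e^{f(T+1)}>1,
\]
where the sum is over bridges of span $T$ with fewer than $L$ steps.

Concatenate $j$ such bridges, following each by one step $e_1$. Distinct sequences give distinct self-avoiding walks, and the weight of each is at least the product of the weights of its bridges. The sequences of $j$ bridges have total mass $q^j$ and at most $jL$ possible lengths. For large $j$, some length $N$ therefore carries mass at least one.

Concatenating $k$ sequences of length $N$ gives $Z_{kN}(f)\ge z^{-kN}$. Appending further steps $e_1$ gives
\[
Z_n(f)\ge z^{-N\lfloor n/N\rfloor},\qquad n\ge0 .
\]
Since $z<1/\mu$, the first assertion follows. For the second, use
\[
P_{n,f}\bigl(x_1(\omega_n)\le vn\bigr)\le e^{fvn}Z_n/Z_n(f)
\]
with $0<v<f^{-1}\log(z_c/z)$.
\end{proof}

\section{A logarithmic bound for crossing contacts}

A contact $c=(i,j)$ closes the loop $\omega_i,\ldots,\omega_j$. Its \emph{span} is $j-i$. Another contact \emph{crosses} $c$ if one of its times lies strictly between $i$ and $j$ and the other lies outside $[i,j]$. Let $\crs(c)$ be the number of contacts that cross $c$. Thus $\crs(c)$ counts the contacts between the loop and the rest of the walk, apart from those at the two ends of the loop.

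\begin{theorem}\label{main}
Let $0\le\beta\le\beta_0$. Then, for all $3\le r\le n$,
\begin{equation}\label{moment}
E_n\sum_{c\text{ of span }r}e^{\beta_0\crs(c)}\le Cnr .
\end{equation}
In particular, for every $k\ge0$,
\[
P_n\Bigl(\max_c\crs(c)\ge k\Bigr)\le Cn^3e^{-\beta_0k}.
\]
\end{theorem}

\begin{proof}
To a walk $\omega$ with a contact $c=(i,j)$ of span $r$, associate the walk
\[
A=(\omega_0,\ldots,\omega_i,\omega_j,\ldots,\omega_n)
\]
and the polygon $B$ formed by $\omega_i,\ldots,\omega_j$ and the edge $\{\omega_j,\omega_i\}$. Their lengths are $\ell=n-r+1$ and $m=r+1$. They have exactly two vertices and one edge in common, so the pair is admissible. The edge set of $\omega$ is the symmetric difference of the edge sets of $A$ and $B$. Hence $(A,B)$ determines $(\omega,c)$. Let $\mathcal C$ be the family of all pairs that arise in this way.

The links of $(A,B)$ are exactly the contacts that cross $c$, so $K(A,B)=\crs(c)$. Every other lattice edge with both ends on $\omega$ is counted in $w(A)$ or in $w(B)$. Therefore
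\[
w(\omega)\le w(A)\,w(B)\,e^{\beta K(A,B)}.
\]
Denote the left side of (\ref{moment}) by $\Sigma$. Since $\beta+\beta_0\le\eta$, Lemma~\ref{decouple} with $z=\tau$ gives
\[
\tau^{\ell+m}Z_n\Sigma\le\sum_{\mathcal C}e^{\eta K(A,B)}\,W_\tau(A,B)\le C_0\sum_{\mathcal C^*}W_\tau(A',B').
\]

In a member of $\mathcal C^*$, the chain $A'$ is a walk from the origin with $\ell+a$ steps, and $B'$ is a polygon with $m+b$ edges, for some $a,b\ge0$. The two share an edge. Given $A'$, this edge can be chosen in $\ell+a$ ways. A polygon with $m+b$ edges has at most $m+b$ translates containing a given edge. Hence
\[
Z_n\Sigma\le C_0\sum_{a,b\ge0}\tau^{a+b}(\ell+a)(m+b)\,Z_{\ell+a}\,p_{m+b}.
\]

We now put the loop back. Since $\ell+m=n+2$, Lemma~\ref{attach} and (\ref{growth}) give
\[
Z_{\ell+a}\,p_{m+b}\le2Z_{n+2+a+b}\le2(2\tau)^{-2-a-b}Z_n .
\]
It follows that
\[
\Sigma\le C\sum_{a,b\ge0}2^{-a-b}(\ell+a)(m+b)\le C\ell m\le Cnr,
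\]
which is (\ref{moment}). Summing over $r$ and applying Markov's inequality proves the second assertion.
\end{proof}

\begin{remark}
One could instead apply Lemma~\ref{decouple} to the two halves of a $2n$-step walk. This bounds the number of contacts between them by a multiple of $1+\log^+(Z_n^2/Z_{2n})$. At $\beta=0$, the bound of Hammersley and Welsh (1962) makes this $O(\sqrt n)$. In the plane, the recent bound of Lu (2026) makes it $\exp(O(\sqrt{\log n}))$. A logarithmic bound by this route would need polynomial control of $Z_n^2/Z_{2n}$, which is not known. Theorem~\ref{main} uses no upper bound on $Z_n/\mu^n$. On the other hand, it controls only crossing contacts, and not the number of nested ones.
\end{remark}

\begin{remark}
For most contacts, $\log n$ can be replaced by the logarithm of the span. Indeed, by (\ref{moment}), the expected number of contacts $c=(i,j)$ with
\[
\crs(c)\ge k+3\beta_0^{-1}\log(j-i)
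\]
is at most $Cne^{-\beta_0k}$.
\end{remark}

Let $G(\omega)$ be the subgraph of $\Z^d$ induced by the sites of $\omega$. Recall that a \emph{tree decomposition} of a graph assigns a set of vertices, called a bag, to each node of a tree. Every edge must lie in some bag, and the bags containing any given vertex must form a non-empty subtree. The \emph{treewidth} $\tw$ is the least possible size of a largest bag, minus one.

We use the following result of Wood and Telle (2007). Suppose that a graph is drawn with its vertices on a circle and with straight edges, and that each edge crosses at most $k$ others. Then its treewidth is at most $3k+11$.

\begin{corollary}\label{treewidth}
Let $0\le\beta\le\beta_0$ and $n\ge3$. With $P_n$-probability at least $1-C/n$,
\[
\tw G(\omega)\le12\beta_0^{-1}\log n+11 .
\]
\end{corollary}

\begin{proof}
Place $\omega_0,\ldots,\omega_n$ on a circle in this order. The steps of the walk cross no edge. Two contacts cross in the drawing exactly when they cross in the sense defined above. Apply Theorem~\ref{main} with $k=4\beta_0^{-1}\log n$.
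\end{proof}

\section{Geometric applications}

We give two consequences of Corollary~\ref{treewidth} that make the absence of feature (iii) explicit. In both, $0\le\beta\le\beta_0$, and we work on the event of that corollary. We write $t=\tw G(\omega)+1$, so that $t\le C\log n$.

\subsection{Breaking the range into small clusters}

For every $m\ge1$, one can delete at most $t(n+1)/m$ sites so that each remaining component of $G(\omega)$ has at most $m$ sites.

To see this, root an optimal tree decomposition and call all sites active. As long as more than $m$ sites are active, choose a deepest node whose subtree carries more than $m$ active sites. Delete the bag of this node, and declare all sites carried by its subtree inactive.

Consider the sites that have just become inactive and were not deleted. They fall into groups, one for each child of the chosen node. Each group has at most $m$ sites, because the node was deepest. By the definition of a tree decomposition, no edge joins a group to another group or to a site that is still active. Every round deactivates more than $m$ sites, so there are at most $(n+1)/m$ rounds. Each round deletes at most $t$ sites, which proves the claim.

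Taking $m=(n+1)/2$ shows that the range can be halved by deleting $O(\log n)$ sites. For comparison, in a cube of $n$ sites the isoperimetric inequality forces order $nm^{-1/d}$ deletions when $m\le n/2$. Halving such a cube takes order $n^{(d-1)/d}$ deletions.

\subsection{Occupied crossings of planar rectangles}

Let $d=2$, and let $R$ be any lattice rectangle. Then one can delete at most $t$ sites so that $G(\omega)$ contains either no left--right crossing of $R$ or no top--bottom crossing of $R$.

Suppose otherwise. By Menger's theorem, $G(\omega)$ contains $t+1$ disjoint left--right crossings $L_0,\ldots,L_t$ of $R$, and also $t+1$ disjoint top--bottom crossings $M_0,\ldots,M_t$. By planarity, every $L_i$ meets every $M_j$. The sets $L_i\cup M_j$ are therefore connected and pairwise intersecting.

In a tree decomposition, the bags meeting a connected set form a subtree. Pairwise intersecting subtrees of a tree have a common node. So some bag meets every $L_i\cup M_j$. This bag must meet all the $L_i$ or all the $M_j$, and hence has at least $t+1$ sites. That contradicts the definition of $t$.

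Thus, with high probability, every square in the plane, however large, can be cut in one of the two directions at a cost of $O(\log n)$ occupied sites.

\end{document}
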